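\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\prob}{\mathbb P}
\newcommand{\me}{\mathbb E}
\newcommand{\qP}{\mathsf P}
\newcommand{\qE}{\mathsf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cp}{cap}

\begin{document}

\title{Trap models with vanishing drift in all dimensions:\\ Scaling limits and the arcsine law}
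\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find the scaling limits of symmetric and non-symmetric trap models on $\Z^d$, for every $d\ge1$ and every rate at which the drift vanishes. In all regimes we prove ageing of the two-point function. For $d\ge2$ the limit theorems are quenched in probability, and in the symmetric case the scaling limit holds almost surely for all vanishing drifts at once. A key step is an Einstein relation for conductances without any finite moment.
\end{abstract}

\section{Introduction}

In a trap model a particle moves between neighbouring vertices of a graph and is delayed at each vertex $x$ according to a random depth $\tau_x$. If the depths are independent and sufficiently heavy-tailed, a few deep traps account for most of the elapsed time. The particle is then slow, and it \emph{ages}: the longer it has been running, the longer it takes to escape from where it is. The model is due to Bouchaud~\cite{Bou} and is surveyed in~\cite{BC06}. In its general form the rate of a jump from $x$ to $y$ is proportional to $\tau_x^{a-1}\tau_y^a$, where $a\in[0,1]$. It is called \emph{symmetric} if $a=0$. If $a>0$, deep traps also attract the particle.

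Without drift, the behaviour on $\Z^d$ is known for every $a$.
\begin{itemize}
\item For $d=1$ the scaling limit is the Fontes-Isopi-Newman diffusion \cite{FIN,BC05}. See \cite{Noda} for other low-dimensional graphs.
\item For $d\ge2$ it is the fractional-kinetics process \cite{BC07,BaC,Ce,Mou}, and ageing is governed by the arcsine law \cite{GS}.
\end{itemize}
Symmetric models with a fixed drift are treated in \cite{Z,FM}. The passage between the two situations was described by Gantert, M\"orters and Wachtel~\cite{GMW}, and independently by Cabezas~\cite{Cab}, for $d=1$ and $a=0$. They observe the process at time $N$ under a drift of order $N^{-\beta}$ and obtain, depending on $\beta$, an inverse stable subordinator or a Fontes-Isopi-Newman diffusion with or without drift. Ageing for related one-dimensional conductance models is studied in~\cite{CKS}. For $d\ge2$ and $a=0$ the response to a small drift has been computed in the physics literature \cite{Bur,SB}. We know of no rigorous treatment of vanishing drift when $d\ge2$ or $a>0$.

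Our first main result, Theorem~\ref{scaling}, gives the scaling limit for all $d$, all $a$, all regularly varying tails of index in $(0,1)$ and all vanishing drifts. There is always a single critical order of the drift.
\begin{itemize}
\item If the drift vanishes \emph{more slowly}, the limit is an inverse stable subordinator. The displacement is a power of the drift if $d=1$, linear with a logarithmic correction if $d=2$, and linear if $d\ge3$.
\item If the drift is \emph{critical or smaller} and $d\ge2$, the limit is a fractional-kinetics process, with a drift in the critical case.
\item If the drift is \emph{critical or smaller} and $d=1$, the limits of \cite{GMW,Cab} persist for all $a$, up to a constant change of speed.
\end{itemize}
For $d\ge2$ there is no need to average over the environment. If also $a=0$, one set of environments of full measure serves for all drifts (Theorem~\ref{almostsure}). Our second main result, Theorem~\ref{ageing}, identifies the limiting probability of finding the particle at the same site at times $Ns$ and $Nt$. It is nontrivial in every regime, which confirms an expectation stated in~\cite{GMW}.

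The hardest case is that of a slowly vanishing drift with $a>0$. The particle is then a time change of a biased walk among conductances which may have infinite mean, and we need the velocity of this walk to first order in the bias. That is the Einstein relation. Its weak form, at the critical scale, goes back to~\cite{LR}. The full relation is known under uniform ellipticity \cite{GMP,GGN,MP,BX} and in one dimension~\cite{FS}. We prove the version that we need, Theorem~\ref{einstein}, without an upper bound on the conductances and without regeneration times.

Several tools are borrowed. We use correctors as in~\cite{KV}, a percolation metric as in~\cite{BD}, and the forward-backward martingales of~\cite{LZ}, which were applied to weakly biased diffusions in~\cite{MP}. Exploring the traps along the path, and short-circuiting the neighbourhood of a deep trap, are ideas found in~\cite{Mou}. The resolvent identity in Section~\ref{ch.ab} is in the spirit of~\cite{CM}, the two-walk argument is from~\cite{BS}, and correlations of random signs are used in~\cite{BoD}.

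The results are stated in Section~\ref{ch.res}. We prove the Einstein relation in Section~\ref{ch.ein}, the scaling limits in Sections~\ref{ch.ab}, \ref{ch.c} and~\ref{ch.as}, and ageing in Section~\ref{ch.age}.

\section{Statement of the main results}\label{ch.res}

Fix $d\ge1$, $0<\alpha<1$ and $a\in[0,1]$. Let $(\tau_x\colon x\in\Z^d)$ be i.i.d.\ positive random variables such that
$$\bar F(u)=P\{\tau_0>u\}\quad\mbox{is regularly varying with index }-\alpha .$$
If $a>0$ we make the usual assumption that the depths are bounded away from zero, and normalise so that $\tau_x\ge1$. Put $c_{xy}=(\tau_x\tau_y)^a\ge1$. The \emph{trap model with drift} $v\in\R^d$ is the Markov chain $X$, started at the origin, which jumps from $x$ to a neighbour $y\sim x$ at rate
$$\frac{c_{xy}}{2\tau_x}\,e^{v\cdot(y-x)} .$$
For $d=1$ and $a=0$ this is the model of \cite{GMW} with bias $\tanh v$, run at speed $\cosh v$. We write $P,E$ for the law of the environment, $\qP_x,\qE_x$ for the law of the process started at $x$ in a given environment, and $\prob,\me$ for $\qP_0$ averaged over $P$.

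Let $N$ run through any sequence tending to infinity, let $v=v_N\to0$, and put $X^{(N)}_t=X_{Nt}$. Define
$$g(r)=r\ \ (d=1),\qquad g(r)=\log r\ \ (d=2),\qquad g(r)=1\ \ (d\ge3),$$
and choose $L=L_N\to\infty$ with $L^2\,\bar F(N/g(L))\sim g(L)$. The critical order of the drift is $1/L$.

Two constants appear in the limits. A \emph{field} is an antisymmetric function $u(x,y)$ of neighbours which depends on the environment in a shift-covariant way, and $\dv u(x)=\sum_{y\sim x}u(x,y)$. A \emph{flux} is a bounded field $J$ with $\dv J=0$ whose values at the origin depend on finitely many sites. The effective diffusivity $\sigma^2\in(0,\infty)$ is given by
\begin{equation}\label{sigma}
\sigma^{-2}=\inf\Big\{\sum_{i=1}^dE\big[J(0,e_i)^2/c_{0e_i}\big]\colon J\mbox{ a flux},\ EJ(0,e_1)=1\Big\}.
\end{equation}
Thus $\sigma=1$ if $a=0$, and $\sigma^{-1}=E\tau_0^{-a}$ if $d=1$. Let $\bar x=\{x\}$ if $a=0$, and let $\bar x$ consist of $x$ and its neighbours if $a>0$. Put $\Theta=\sigma^2$ if $d=1$ and $\Theta=\pi\sigma^2$ if $d=2$. If $d\ge3$, put
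$$\Theta=\inf\Big\{\tfrac12\sum_{\{x,y\}}c_{xy}(f(y)-f(x))^2\colon f\mbox{ finitely supported},\ f=1\mbox{ on }\bar0\Big\},$$
where the sum is over edges. The second constant is $\kappa=\Gamma(1+\alpha)\,E[\Theta^{1-\alpha}]\in(0,\infty)$.

The limits are built from the following processes.
\begin{itemize}
\item $\Sub$ is the subordinator with Laplace exponent $\Gamma(1-\alpha)\lambda^\alpha$, and $\Sub^{-1}$ is its inverse.
\item $B^\mu$ is an independent standard Brownian motion in $\R^d$ with drift $\mu$.
\item For $d=1$, let $\mathsf l(t,x)$ be the local time of $B^\mu$, and let $\rho$ be the Stieltjes measure of an independent two-sided version of $\Sub$. The diffusion $\Fin^\mu$ is $B^\mu$ evaluated at the inverse of $t\mapsto\int\mathsf l(t,x)\,\rho(dx)$.
\end{itemize}
The symbol $\Longrightarrow$ stands for convergence in law under $\prob$. We say that it is \emph{quenched in probability} if the $\qE_0$-expectations of bounded continuous functionals converge in $P$-probability to those of the limit.

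\begin{theorem}[Scaling limits]\label{scaling}
The following limits hold in $D([0,\infty),\R^d)$.
\begin{itemize}
\item[(a)] If $L|v|\to\infty$ and $v/|v|\to\hat v$, then, with $n=g(1/|v|)\big/\bar F\big(N/g(1/|v|)\big)$,
$$\frac{X^{(N)}}{|v|\,n}\Longrightarrow\frac{\sigma^2}\kappa\,\Sub^{-1}\,\hat v .$$
\item[(b)] If $Lv\to\mu\in\R^d$ and $d\ge2$, then
$$\frac{X^{(N)}}L\Longrightarrow B^\mu\Big(\frac{\sigma^2}\kappa\,\Sub^{-1}\Big).$$
\item[(c)] If $Lv\to\mu\in\R$ and $d=1$, then
$$\frac{X^{(N)}}L\Longrightarrow\big(\Fin^\mu_{\sigma^2t}\colon t\ge0\big).$$
\end{itemize}
For $d\ge2$ the convergence is quenched in probability.
\end{theorem}

\begin{remark}
Every vanishing sequence of drifts has a subsequence covered by (a), (b) or~(c). If $\bar F(u)\sim u^{-\alpha}$, the scales are asymptotically as follows.
$$\begin{array}{c|ccc}
&d=1&d=2&d\ge3\\ \hline
L&N^{\alpha/(\alpha+1)}&N^{\alpha/2}\big(\frac\alpha2\log N\big)^{(1-\alpha)/2}&N^{\alpha/2}\\[1mm]
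|v|n&|v|^\alpha N^\alpha&|v|\big(\log\frac1{|v|}\big)^{1-\alpha}N^\alpha&|v|N^\alpha
\end{array}$$
Taking $d=1$, $a=0$ and $v\sim\mu N^{-\beta}$ with $\beta>0$ gives Theorem~2.1 of~\cite{GMW}.
\end{remark}

\begin{theorem}[Almost sure limits]\label{almostsure}
Let $a=0$ and $d\ge2$. For $P$-almost every environment, the limits in Theorem~\ref{scaling}\,(a) and~(b) hold under $\qP_0$, simultaneously for all sequences $(N,v_N)$ satisfying their hypotheses.
\end{theorem}

\begin{theorem}[Ageing]\label{ageing}
Let $0<s<t$. In cases (a) and (b) of Theorem~\ref{scaling},
$$\lim_{N\to\infty}\prob\big\{X^{(N)}_s=X^{(N)}_t\big\}=\frac{\sin\alpha\pi}\pi\int_0^{s/t}u^{\alpha-1}(1-u)^{-\alpha}\,du .$$
If $d\ge2$, the same limit holds for $\qP_0$, in $P$-probability. In case (c) the limit is $\prob\{\Fin^\mu_{\sigma^2s}=\Fin^\mu_{\sigma^2t}\}$, which lies in $(0,1)$.
\end{theorem}

The \emph{variable speed walk} $Y$ has jump rates $r_{x,y}=\frac12c_{xy}e^{v\cdot(y-x)}$. The trap model is obtained by evaluating $Y$ at the inverse of the clock $\int_0^t\tau_{Y_s}\,ds$.

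\begin{theorem}[Einstein relation]\label{einstein}
We have
$$\lim_{v\to0}\ \limsup_{t\to\infty}\ \frac1{|v|}\,\me\Big|\frac{Y_t}t-\sigma^2v\Big|=0 .$$
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{einstein} does not use the tail of $\tau_0$, and applies equally to arbitrary i.i.d.\ conductances in $[1,\infty)$. For $a>0$ and $d\ge2$ we expect Theorem~\ref{scaling} to hold almost surely, as it does without drift, but we prove it only in probability. Drifts which do not vanish are not considered here.
\end{remark}

\section{Proof of Theorem~\ref{einstein}}\label{ch.ein}

We first show that the environment seen from $Y$ is comparable with $P$, uniformly in the drift. Time reversal then shows that divergences contribute little along the path. Together these facts allow us to use local approximations of the corrector.

Throughout, $v\to0$ and $n\to\infty$ in one of two ways:
\begin{itemize}
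\item[(S)] $|v|^2n\to\infty$ and $v/|v|\to\hat v$, in which case we put $\ell=1/|v|$;
\item[(C)] $\sqrt n\,v\to\mu$, in which case we put $\ell=\sqrt n$.
\end{itemize}
Let $m=n/\ell^2$. Constants $C$ do not depend on $N$, and all bounds are meant for large $N$. Let $\Lambda_r=[-r,r]^d\cap\Z^d$. For later use we add to the environment independent fair signs $\mathsf s_x$, which do not affect the dynamics. If $F$ is a function of the environment, $F(x)$ is its value in the environment shifted by $x$. We say that $F$ has \emph{range} $r$ if it depends only on the sites in $\Lambda_r$, and is \emph{local} if it has finite range.

The walk $Y$ has generator $\cL$ and reversible measure $\gamma(x)=e^{2v\cdot x}$. For $V\colon\Z^d\to[0,\infty)$, let $G^V$ be the Green function of $Y$ killed at rate $V$, and let $G=G^{1/n}$. The associated form is
$$\cE^V(f)=\frac12\sum_{\{x,y\}}c_{xy}e^{v\cdot(x+y)}(f(y)-f(x))^2+\sum_xV(x)f(x)^2\gamma(x),\qquad\cE=\cE^0 .$$
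Let $f$ have finite support and put $u(x)=e^{v\cdot x}f(x)$. Expanding the squares gives
$$\sum_{\{x,y\}}e^{v\cdot(x+y)}(f(y)-f(x))^2=\|\nabla u\|_2^2+2\sum_i(\cosh v_i-1)\|u\|_2^2 .$$
As $c_{xy}\ge1$, it follows that in every environment
\begin{equation}\label{gap}
2\,\cE^{1/n}(f)\ge\|\nabla u\|_2^2+\ell^{-2}\|u\|_2^2 .
\end{equation}

\begin{lemma}\label{krylov}
There is $\theta\in(0,1)$ such that $\sup_yG(y,S)\le C\ell^2(|S|/\ell^d)^\theta$, in every environment and for every subset $S$ of a translate of $\Lambda_\ell$.
\end{lemma}

\begin{proof}
Choose $p>2$ with $d(\frac12-\frac1p)<1$ and put $\theta=\frac12-\frac1p$. By \eqref{gap} and the Gagliardo-Nirenberg inequality, $\|u\|_p^2\le C\ell^{2-d+2d/p}\cE^{1/n}(f)$.

For $S\subset\Lambda_{2\ell}$ and $w$ finitely supported, write $w_k=(w-k)^+$ and $S_k=\{x\in S\colon w(x)>k\}$. We claim that
\begin{equation}\label{stamp}
\begin{gathered}
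\mbox{if }\ \cE^{1/n}(w_k)\le K^2\ell^{-2}|S_k|\ \mbox{ for all }k\ge0,\\
\mbox{then }\ \max_Sw\le k+CK(|S_k|/\ell^d)^\theta\ \mbox{ for all }k\ge0 .
\end{gathered}
\end{equation}
Indeed, $y(k)=|S_k|/\ell^d$ satisfies $y(h)\le(CK/(h-k))^p\,y(k)^{p/2}$ for $h>k$, and the conclusion is Stampacchia's iteration lemma \cite[Lemma II.B.1]{KS}.

Now let $S\subset\Lambda_\ell$. Let $w=G(\cdot,S)$ for the walk which is also killed on leaving a large finite set. By Cauchy-Schwarz and \eqref{gap},
$$\cE^{1/n}(w_k)\le\cE^{1/n}(w,w_k)=\sum_Sw_k\gamma\le C\ell\,|S_k|^{1/2}\cE^{1/n}(w_k)^{1/2}.$$
So \eqref{stamp} applies with $K=C\ell^2$. The maximum of $w$ is attained on $S$, and we let the finite set increase to $\Z^d$.
\end{proof}

Call an edge \emph{heavy} if its conductance exceeds $c^*$, and \emph{light} otherwise. Any $k$ edges include $k/4d$ disjoint ones. We can therefore fix $c^*\ge1$ so large that, with probability at least $1-e^{-k}$, fewer than half of the edges are heavy on every self-avoiding path of length $k$ from the origin.

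Let $\mathcal C(x)$ be the cluster of $x$ formed by the heavy edges, and $\phi(x)$ its lexicographically first point. Let $D(x)$ be the least integer $k\ge1$ such that $x+\Lambda_k$ contains the clusters of $x$ and its neighbours. The event $\{D>k\}$ has range $k+1$ and probability at most $Ce^{-k}$.

Partition $\Z^d$ into cubes of side $\lfloor\ell\rfloor$, called \emph{blocks}. Let $\mathcal R_t$ be the set of blocks visited by $Y$ up to time $t$.

\begin{lemma}\label{blocks}
$\prob\{|\mathcal R_t|\ge k\}\le C\exp\{Ct/\ell^2-k/C\}$. In particular, $Y$ does not explode.
\end{lemma}

\begin{proof}
Call the block with corner $z$ \emph{good} if every path from $z+\Lambda_\ell$ to the complement of $z+\Lambda_{2\ell}$ has at least $\ell/4$ light edges. The probability of this tends to one.

Consider a good block with $z=0$. Let $\omega(x)$ be the smaller of $1$ and $4/\ell$ times the least number of light edges on a path from $\Lambda_\ell$ to $x$. Then $c_{xy}(\omega(y)-\omega(x))^2\le C\ell^{-2}$. Let $T$ be the exit time from $S=\Lambda_{2\ell}$, and for $K\ge1$ put $f(x)=\qE_xe^{-KT/\ell^2}$. The function $w=f-\omega$ vanishes outside $S$. Testing the equation $\cL f=K\ell^{-2}f$ against $w_k$ gives
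$$\cE^{K/\ell^2}(w_k)\le-\cE(\omega,w_k)\le C\ell^{-1}|S_k|^{1/2}\cE(w_k)^{1/2}.$$
Hence $\cE^{K/\ell^2}(w_k)\le C\ell^{-2}|S_k|$. The case $k=0$ yields $|S_{1/4}|\le C\ell^d/K$, and then \eqref{stamp} yields $w\le\frac14+CK^{-\theta}$. We fix $K$ so that $f\le\frac12$ on $\Lambda_\ell$.

Colour the blocks periodically with $C_1$ colours, so that the cubes $z+\Lambda_{2\ell+2}$ of one colour are disjoint. Blocks of one colour are good independently. There are at most $C^k$ connected families of $k$ blocks which cover the origin. So, with probability at least $1-e^{-k}$, at least half of the blocks in each such family are good. In that case the first $k$ blocks visited include $k/2C_1$ good ones of the same colour, and the walk must leave the enlarged cube of each before entering the next. By the strong Markov property, the probability that this happens by time $t$ is at most $2C_1e^{Kt/\ell^2}2^{-k/2C_1}$.
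\end{proof}

Define a probability measure $Q=Q_N$ on environments by
$$Q[F]=\me\int_0^\infty e^{-t}F(Y_{nt})\,dt=\frac1nE\sum_xG(0,x)F(x),$$
and fix $q>\max\{1/\theta,2d\}$.

\begin{lemma}\label{moment}
If $F\ge0$ has range $R\ell$ with $R\ge1$, then $Q[F]\le CR^d\,E[F^q]^{1/q}$.
\end{lemma}

\begin{proof}
Assume $E[F^q]=1$. For a block $B$ put $\xi_B=(\ell^{-d}\sum_{x\in B}F(x)^q)^{1/q}$. Integrating Lemma~\ref{krylov} over the level sets of $F$ gives $G(F\1_B)\le C\ell^2\xi_B$. Therefore
$$Q[F]\le\frac Cm\int_0^\infty e^{-t}\,\me\sum_{B\in\mathcal R_{nt}}\xi_B\,dt .$$
Let $\mathcal M_k(\xi)$ be the largest total weight of a connected family of at most $k$ blocks covering the origin. For i.i.d.\ nonnegative weights, Theorem~2.3 of \cite{Ma} states that
$$E\mathcal M_k(\xi)\le Ck\int_0^\infty P\{\xi>x\}^{1/d}\,dx ,$$
and for $d=1$ this is obvious. Our weights split into $CR^d$ i.i.d.\ families, and $E\xi_B^q\le1$. As $\mathcal M_k(\xi)^2\le k\mathcal M_k(\xi^2)$, we obtain $E\mathcal M_k(\xi)^2\le CR^dk^2$. By Cauchy-Schwarz and Lemma~\ref{blocks},
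$$\me\sum_{B\in\mathcal R_{nt}}\xi_B\le\sum_{j\ge1}CR^djm\,\prob\{|\mathcal R_{nt}|>(j-1)m\}^{1/2}\le CR^dm(1+t)^2,$$
and the lemma follows.
\end{proof}

Applying the lemma to the events $\{D(x)>k\}$ gives
\begin{equation}\label{expD}
Q\big[e^{D(x)/2q}\big]\le C\qquad\mbox{for all }x\in\Lambda_{2\ell}.
\end{equation}
For a field $u$, which may depend on $N$, and $\vartheta>0$, put
$$\cL u(x)=\sum_{y\sim x}r_{x,y}u(x,y),\qquad\mathcal V_\vartheta(x)=\sum_{y\sim x}r_{x,y}u(x,y)^2e^{\vartheta|u(x,y)|}.$$

\begin{lemma}\label{reverse}
For $K\ge1$ and $T,z,\Sigma>0$, the $\prob$-probability that
$$\sup_{t\le T}\Big|\int_0^t\cL u(Y_s)\,ds\Big|\ge z,\qquad\int_0^T\mathcal V_\vartheta(Y_s)\,ds\le\Sigma\qquad\mbox{and}\qquad|Y_T|\le Km\ell$$
is at most $C\exp\{CKm+\vartheta^2\Sigma-\vartheta z/2\}$.
\end{lemma}

\begin{proof}
Let $M_t$ be the sum of $u$ over the jumps up to time $t$, minus $\int_0^t\cL u(Y_s)\,ds$. Let $\mathcal B$ be the set of paths with $\sup_{t\le T}|M_t|\ge z/2$ and $\int_0^T\mathcal V_\vartheta\le\Sigma$. The processes $\exp\{\pm\vartheta M_t-\frac{\vartheta^2}2\int_0^t\mathcal V_\vartheta\}$ are supermartingales. Hence
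$$\qP_y(\mathcal B)\le2e^{\vartheta^2\Sigma-\vartheta z/2}\qquad\mbox{for all }y.$$
Let $\hat Y$ be the path reversed at time $T$, and $\hat M$ the same functional of $\hat Y$. By antisymmetry, outside jump times,
$$2\int_0^t\cL u(Y_s)\,ds=\hat M_{T-t}-\hat M_T-M_t .$$
So on the event in question, $Y$ or $\hat Y$ belongs to $\mathcal B$. By stationarity we may average the starting point over $\Lambda_\ell$. Reversibility then gives
$$\prob\{\hat Y\in\mathcal B,\,|Y_T|\le Km\ell\}\le\frac1{|\Lambda_\ell|}\,E\sum_{y\in\Lambda_{2Km\ell}}\ \sum_{x\in\Lambda_\ell}\frac{\gamma(y)}{\gamma(x)}\,\qP_y\{Y\in\mathcal B,\,Y_T=x\}.$$
Since $|v|\ell\le C$, this is at most $C(Km)^de^{CKm}\cdot2e^{\vartheta^2\Sigma-\vartheta z/2}$.
\end{proof}

Call a sequence $F_N$ \emph{negligible} if $\sup_{t\le T}|\int_0^tF_N(Y_{ns})\,ds|\to0$ in $\prob$-probability for every $T$. This is the case if $Q[|F_N|]\to0$. Call $F$ \emph{tame} if $|F|\le CD^C$ and each $F\1\{D\le k\}$ is a uniform limit of bounded local functions.

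\begin{lemma}\label{lln}
(a) If $w_N$ are uniformly bounded fields, then $\dv w_N$ is negligible.\\
(b) If $F$ is tame, then $F-EF$ is negligible.
\end{lemma}

\begin{proof}
(a) For $u=w_N/c$ we have $\cL u=\frac12\dv w_N+O(|v|)$, and $\mathcal V_\vartheta\le C$ for $\vartheta\le1$. Apply Lemma~\ref{reverse} on $[0,nT]$ with $z=\eps n$, $\Sigma=CnT$ and a small fixed $\vartheta$. The bound tends to zero for each $K$, because $n/m\to\infty$. By Lemma~\ref{blocks}, $\prob\{|Y_{nT}|>Km\ell\}$ is small for large $K$.

(b) By \eqref{expD} we may assume that $F$ is bounded and local. Then $F(e_i)-F(0)$ is the divergence of a bounded field. So $F$ differs negligibly from its average over any fixed $\Lambda_r$. For large $r$ this average is close to $EF$ in $L^q(P)$, and hence in $L^1(Q)$ by Lemma~\ref{moment}.
\end{proof}

Let $\mathcal H$ be the Hilbert space of fields, not depending on the signs, with $\|u\|^2=\frac12E\sum_{y\sim0}c_{0y}u(0,y)^2<\infty$. Let $\mathcal S$ be the closure of $\{J/c\colon J\mbox{ a flux}\}$. Call $\chi$ \emph{admissible} if it is bounded and local and $\chi\sum_{y\sim0}c_{0y}$ is bounded. Let $\mathcal P$ be the closure of the gradients $\nabla\chi(x,y)=\chi(y)-\chi(x)$ of admissible functions. The fields $\nabla\phi_i$ vanish on heavy edges and are bounded by $2D$, so they belong to $\mathcal H$.

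\begin{lemma}\label{hodge}
$\mathcal H$ is the orthogonal sum of $\mathcal P$ and $\mathcal S$.
\end{lemma}

\begin{proof}
For integrable $\chi$ and a flux $J$ we have $\langle\nabla\chi,J/c\rangle=-E[\chi\dv J]=0$.

Suppose that $u$ is orthogonal to both spaces. Testing with circulations around plaquettes with local weights, and with constant fluxes, shows that $u$ is curl-free and has mean zero. So $u=\nabla U$ with $U(0)=0$. The ergodic theorem along the axes gives $E|U(x)|=o(|x|)$. Testing with admissible gradients shows that $\dv(cu)=0$.

Let $\omega$ be a Lipschitz function with $\1_{[-1,1]^d}\le\omega\le\1_{[-2,2]^d}$, and put $\omega_r(x)=\omega(\phi(x)/r)$. Let $\tilde U$ be $U$ truncated at $\pm\eps r$. Summing $\dv(cu)$ against the finitely supported function $\omega_r\tilde U$ gives
$$\sum_{\{x,y\}}\tfrac12(\omega_r(x)+\omega_r(y))\,c\,u\,\nabla\tilde U\le\eps r\sum_{\{x,y\}}c\,|u|\,|\nabla\omega_r| .$$
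By stationarity the right side has mean at most $C\eps r^d\|u\|\sum_i\|\nabla\phi_i\|$. The terms on the left are nonnegative. For edges in $\Lambda_{r/2}$ they equal $cu^2$, except on events whose probabilities tend to zero uniformly. So the left side has mean at least $r^d(\|u\|^2-o(1))$. Letting $r\to\infty$ and then $\eps\to0$ gives $u=0$.
\end{proof}

Let $\Phi_i$ be the projection of $\nabla\phi_i$ onto $\mathcal S$. As $\phi_i(x)-x_i$ is stationary and integrable,
\begin{equation}\label{Phi}
\langle\Phi_i,J/c\rangle=EJ(0,e_i)\qquad\mbox{for every flux }J .
\end{equation}
This property characterises $\Phi_i$. By \eqref{sigma} and the symmetries of the lattice, $\langle\Phi_i,\Phi_j\rangle=\sigma^2\1\{i=j\}$.

Put $Y^N_t=Y_{nt}/(m\ell)$. Let $Z_t=\sigma^2t\,\hat v$ in case (S), and $Z_t=B^\mu(\sigma^2t)$ in case (C).

\begin{proposition}\label{walk}
For every $s\ge0$, the conditional law of $Y^N_{s+\cdot}-Y^N_s$, given the environment and $(Y^N_u\colon u\le s)$, converges weakly in probability to the law of $Z$.
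\end{proposition}

\begin{proof}
Fix $\eps>0$. By Lemma~\ref{hodge} there are admissible $\chi_i$ and fluxes $J_i$ such that $\psi_i=\phi_i+\chi_i$ satisfies
$$\nabla\psi_i=J_i/c+u_i,\qquad\|u_i\|\le\eps .$$
Both $\nabla\psi_i$ and $J_i/c$ are within $\eps$ of $\Phi_i$. On the edges at the origin, $cu_i^2$ and $c(\nabla\psi_i)^2$ are tame and bounded by $CD^2$, with $C$ depending on $\eps$. Write
$$\psi_i(Y_t)-\psi_i(0)=M^i_t+\int_0^t\cL(J_i/c)(Y_s)\,ds+\int_0^t\cL u_i(Y_s)\,ds ,$$
where $M^i$ is a local martingale. We consider each term on $[0,nT]$.

By Lemma~\ref{blocks}, the walk stays with high probability in a cube of side $O(m\ell)$, on which $\max D=O(\log m\ell)$. So the left side is the $i$th coordinate of $Y_t$, up to $o(m\ell)$.

By Lemma~\ref{lln}, $\langle M^i,M^j\rangle_{nt}/n\to t\langle\nabla\psi_i,\nabla\psi_j\rangle$ in probability. Lindeberg's condition follows from \eqref{expD}. The martingale central limit theorem \cite[Section 7.1]{EK}, applied under the conditional laws, shows that the increments of $M_{n\cdot}/\sqrt n$ converge to a Brownian motion with covariance $\sigma^2I+O(\eps)$. Note that $\sqrt n/(m\ell)=m^{-1/2}$, which tends to zero in case (S) and equals one in case (C).

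Since $\dv J_i=0$, we have $\cL(J_i/c)(0)=\frac12\sum_{y\sim0}(v\cdot y)J_i(0,y)+O(|v|^2)$. By Lemma~\ref{lln} and \eqref{Phi}, the first integral at time $nt$, divided by $m\ell$, is $t\ell(\sigma^2v_i+O(\eps|v|))+o(1)$. Here $\ell v$ tends to $\hat v$ or $\mu$.

For the second integral take $\vartheta=1/(\eps\ell)$. By \eqref{expD} and Lemma~\ref{lln}, $\int_0^{nT}\mathcal V_\vartheta\le2\eps^2nT$ with probability tending to one. By Lemma~\ref{reverse}, the probability that the integral ever exceeds $\delta m\ell$ in modulus is at most
$$o(1)+\prob\{|Y_{nT}|>Km\ell\}+C\exp\big\{m\big(CK+2T-\delta/2\eps\big)\big\},$$
where $C$ does not depend on $\eps$. Choosing first $K$ large and then $\eps$ small completes the proof.
\end{proof}

By Lemma~\ref{blocks} the variables $Y^N_1$ are uniformly integrable. So in case (S) we have $\me|Y_n/n-\sigma^2v|=o(|v|)$. This holds along every sequence of type (S), which proves Theorem~\ref{einstein}.

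\section{Proof of Theorem~\ref{scaling}\,(a) and (b)}\label{ch.ab}

The Laplace transform of the clock is the survival probability of $Y$ when it is killed at a rate proportional to the trap depth. We compute the probability of being killed at a site by averaging over the depth of that site alone. This leads to a closed equation, whose coefficient is a capacity.

In case (a) let $n$ be as in the theorem. Then $|v|^2n\to\infty$, because $r^2/g(r)$ is regularly varying with positive index and $g$ is nondecreasing. So we are in case (S). In cases (b) and (c) let $n=L^2$, so that we are in case (C). Put $g=g(\ell)$ and $b=N/g$. Then $\bar F(b)\sim g/n\to0$, and Karamata's theorem gives
\begin{equation}\label{karamata}
E\min\{1,\tau_0/b\}\le C\frac gn,\qquad\limsup_{N\to\infty}\frac ng\,E[\tau_0/b;\,\tau_0\le\eta b]\le C\eta^{1-\alpha}\quad(\eta>0).
\end{equation}

For finite $\Delta\subset\Z^d$, let $\cp^V(\Delta)$ be the infimum of $\cE^V(f)$ over finitely supported $f$ with $f=1$ on $\Delta$. Put $\cp^V_x=\cp^V/\gamma(x)$. For $V>0$, let $h^V_\Delta(y)$ be the probability that the killed walk started at $y$ reaches $\Delta$. The equilibrium charge $e^V_\Delta=(V-\cL)h^V_\Delta$ is nonnegative and supported on $\Delta$. We use the standard identities
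\begin{equation}\label{pot}
h^V_\Delta=G^Ve^V_\Delta,\qquad\cp^V(\Delta)=\sum\gamma\,e^V_\Delta,\qquad\cp_x^V(\{x\})=\frac1{G^V(x,x)},
\end{equation}
and, by the symmetry of $\gamma G^V$,
\begin{equation}\label{sweep}
\cp^V(\{0\})=\sum_{z\in\bar0}\gamma(z)\,e^V_{\bar0}(z)\,h^V_{\{0\}}(z).
\end{equation}
Comparison with the simple random walk through \eqref{gap} gives
\begin{equation}\label{green}
G(x,x)\le Cg\qquad\mbox{in every environment.}
\end{equation}
The point of the definition of $\bar x$ is that \emph{the walk up to the hitting time of $\bar x$ does not depend on $\tau_x$}.

For an event $\mathcal B$ of the environment, let $Q^*(\mathcal B)=\max_{|x|\le1}Q[\1_{\mathcal B}(x)]$. The next lemma holds in all three cases of Theorem~\ref{scaling}.

\begin{lemma}\label{range}
For every $s\ge0$ and every event $\mathcal B$,
$$\frac gn\,\me\sum_xh^{1/n}_{\bar x}(Y_{ns})\,\1_{\mathcal B}(x)\le Ce^s\,Q^*(\mathcal B)^{1/2}.$$
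\end{lemma}

\begin{proof}
By \eqref{pot}, $h^{1/n}_{\bar x}(y)\le C\,G(y,\bar x)\cp^{1/n}_x(\bar x)$. Also $\qE_0G(Y_{ns},\cdot)\le e^sG(0,\cdot)$. By Cauchy-Schwarz it suffices to bound $g\cp^{1/n}_x(\bar x)$ in $L^2(Q)$ for $|x|\le1$. We write the argument for $x=0$.

If $d\ge3$ let $\omega=\1_{\bar0}$. If $d\le2$ let $\omega$ equal $1$ for $|x|\le1$, vanish for $|x|\ge\ell$, and be affine in $g(|x|)$ in between. Then $|\nabla\omega|\le Cg^{-1}(1+|x|)^{1-d}$ and $\sum\omega^2\le C\ell^2/g$.

The function $f(x)=\max_{\mathcal C(x)}\omega$ is constant along heavy edges. Let $\{x,y\}$ be a light edge with $f(x)>f(y)$, and choose $z\in\mathcal C(x)$ with $\omega(z)=f(x)$. Then $z$ is in the support of $\omega$, and
$$f(x)-f(y)\le\omega(z)-\omega(y)\le Cg^{-1}D(z)^d(1+|z|)^{1-d}.$$
Each $z$ is chosen for at most $CD(z)^d$ edges. As $\sum_{z\in\Lambda_\ell}(1+|z|)^{2-2d}\le Cg$, we obtain
$$g\,\cE^{1/n}(f)\le\sum_{z\in\Lambda_\ell}p_z\,D(z)^{3d}e^{C|v|D(z)}$$
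with deterministic weights of total mass at most $C$. Now use \eqref{expD} and Minkowski's inequality.
\end{proof}

For the rest of this section we assume (a) or (b).

\begin{lemma}\label{capacity}
The variable $\Theta$ is tame, bounded away from zero and independent of $\tau_0$. Given $K,\eps>0$, there are events $\mathcal A_N$ of range $O(\ell)$, not depending on the site $0$, such that $P(\mathcal A_N)\to1$ and the following holds on $\mathcal A_N$. Whenever
$$1/n\le V(x)\le K/n+K\1\{x\ne0\}\,\tau_x/N\qquad\mbox{for all }x,$$
we have $|g\cp^V(\bar0)-\Theta|\le\eps\Theta$. If moreover $\tau_0\ge\sqrt b$, then $h^V_{\{0\}}\ge1-\eps$ on $\bar0$.
\end{lemma}

\begin{proof}
The last assertion is empty for $a=0$. For $a>0$ we include in $\mathcal A_N$ the event that all depths in $\Lambda_2\setminus\{0\}$ are at most $\log b$. From a neighbour of the origin, the rate of jumping to $0$ then dominates all other rates.

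Let $\cp_r$ be the capacity of $\bar0$ for $v=0$, $V=0$ and test functions supported in $\Lambda_r$. It does not depend on $\tau_0$, and
\begin{equation}\label{upper}
\cp^V(\bar0)\le e^{C|v|r}\Big(\cp_r+\sum_{\Lambda_r}V\Big).
\end{equation}
By \eqref{karamata}, if $r^dg/n\to0$ then $g\sum_{\Lambda_r}V\to0$ in probability, uniformly over the potentials allowed.

For $d\ge2$, $r\le\ell$ and $0<\delta<1$ we claim that
\begin{equation}\label{lower}
\cp^{1/n}(\bar0)\ge\min\big\{e^{-C|v|r}(1-\delta)^2\cp_r,\ \delta^2\varrho/C\big\},
\end{equation}
where $\varrho=r/\ell$ if $d=2$ and $\varrho=r^{1-2/d}$ if $d\ge3$. Take a test function $f$, and let $\Delta$ be the component of $\{f>\delta\}$ containing $\bar0$. If $\Delta\subset\Lambda_r$, then $(f-\delta)\1_\Delta/(1-\delta)$ is a test function for $\cp_r$, which gives the first term. Otherwise $u=e^{v\cdot x}f$ is at least $\delta/C$ on a path from $0$ to the boundary of $\Lambda_r$. For $d\ge3$ the second term follows from \eqref{gap} and the Sobolev inequality. For $d=2$ the path meets at least $r$ parallel lattice lines, and each contributes at least $\delta^2/C\ell$ to the right side of \eqref{gap}.

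\emph{The case $d\ge3$.} The argument for \eqref{lower} also applies with $v=0$ and $V=0$, so it bounds $\Theta=\lim\cp_r$ from below. The indicator of the union of the clusters meeting $\bar0$ shows that $\cp_r\le CD^d$ for $r\ge D$. Hence $\cp_r\to\Theta$ uniformly on $\{D\le k\}$, and $\Theta$ is tame. It is bounded below because $c\ge1$. Now take $r=\ell^{1/d}$ in \eqref{upper} and \eqref{lower}. We include in $\mathcal A_N$ the event $\{\cp_r\le\log r\}$, on which the minima are attained by their first terms.

\emph{The case $d=2$.} Take $r=\ell/(\log\ell)^{2/3}$. Then $r^2g/n\to0$, $|v|r\to0$ and $g\varrho\to\infty$. So it suffices to show that $g\cp_r\to\pi\sigma^2$ in probability. By the same two bounds with $v=0$ and $n=\ell^2$, it suffices to prove this for $g\cp^{1/n}(\bar0)$ at zero drift.

Let $p_t=\qP_0\{Y_t=\cdot\}$. As $c\ge1$, Nash's inequality gives $p_t\le C/t$, see~\cite{CKuS}. The spectral theorem gives $\cE(p_t)\le p_t(0)/t\le C/t^2$. Partition $\Z^2$ into squares $B$ of side $\lfloor\delta\sqrt t\rfloor$. By the Poincar\'e inequality,
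$$0\le t\,p_{2t}(0)-t\sum_B\frac{p_t(B)^2}{|B|}\le C\delta^2 .$$
Apply Proposition~\ref{walk} to the sum and let $\delta\to0$. This shows that $tp_{2t}(0)$ converges, boundedly and in probability, to the squared $L^2$-norm $1/(4\pi\sigma^2)$ of the Gaussian density. Integrating over $t$ gives $G(0,0)/\log\ell\to1/(\pi\sigma^2)$ in probability. Finally, $(1-h^{1/n}_{\{0\}}(z))^2\le2\cp^{1/n}(\{0\})\to0$ for $z\sim0$. By \eqref{sweep}, the capacities of $\{0\}$ and $\bar0$ are asymptotically equal.

\emph{The case $d=1$.} We are in case (S) and may assume $v>0$. The edge $\{y,y+1\}$ has resistance $\mathsf r_y=2e^{-v(2y+1)}/c_{y,y+1}$. Let $\mathsf R_+$ and $\mathsf R_-$ be the total resistances of $[1,R\ell]$ and $[-R\ell,-1]$. By the law of large numbers, $\mathsf R_\pm/\ell\to\sigma^{-2}|1-e^{\mp2R}|$ in probability. Moreover,
$$\big(2+\mathsf R_++Ce^{-2R}\ell\big)^{-1}\le\cp^V(\bar0)\le\mathsf R_+^{-1}+\mathsf R_-^{-1}+e^{2R}\sum_{\Lambda_{R\ell}}V .$$
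Since $R\ell g/n=R/m\to0$, it remains to choose $R$ large.
\end{proof}

For the proof of ageing we split the clock into four parts. Let $\zeta_x=\mathsf s_x\tau_x/b$ and $\nu(dz)=\frac\alpha2|z|^{-\alpha-1}dz$. Fix $\eta>0$, and divide $\R\setminus\{0\}$ into classes $I_1,\dots,I_4$ according to the sign of $z$ and to whether $|z|\le\eta$. Define $A^N=(A^{N,1},\dots,A^{N,4})$ by
$$A^{N,j}_t=\frac1N\int_0^{nt}\tau_{Y_s}\1\{\zeta_{Y_s}\in I_j\}\,ds .$$
Let $S=(S^1,\dots,S^4)$ consist of driftless subordinators, independent of each other and of $Z$, with Laplace exponents
$$\Psi_j(\lambda)=E\int_{I_j}\frac{\Theta\lambda|z|}{\Theta+\lambda|z|}\,\nu(dz).$$
A bar denotes the sum of the four components. As $\sum_j\Psi_j(\lambda)=\kappa\,\Gamma(1-\alpha)\lambda^\alpha$, the process $\bar S$ has the law of $(\Sub_{\kappa t})$. Nondecreasing functions are given the topology of convergence at continuity points.

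\begin{proposition}\label{clock}
$(Y^N,A^N)\Longrightarrow(Z,S)$. If $d\ge2$, the convergence is quenched in probability.
\end{proposition}

\begin{proof}
Fix $s,T\ge0$, $p\ge1$ and $\lambda\in[0,\infty)^4$. Put
$$w(z)=\sum_j\lambda_j|z|\1_{I_j}(z),\qquad\varphi(\vartheta)=\int\frac w{w+\vartheta}\,d\nu,\qquad\Psi=\sum_j\Psi_j(\lambda_j)=E[\Theta\varphi(\Theta)],$$
and $V(x)=p/n+w(\zeta_x)/g$.

If $d\ge2$, let $Y'$ be a second walk in the same environment, conditionally independent of $Y$. If $d=1$, omit $Y'$. Let $\cD$ be the set of $x$ such that $\bar x$ is visited by $Y$ up to time $ns$ or by $Y'$ up to time $nT$. Let $\cG$ be generated by these two paths and the $\zeta_x$ with $x\in\cD$. Given $\cG$, the remaining $\zeta_x$ are i.i.d.\ with their original law. We also allow the \emph{trivial case}, in which $s=0$, $\cD$ is empty and $\cG$ is trivial.

With $y=Y_{ns}$, define
$$U=\frac1n\sum_xG^V(y,x),\qquad k_x=G^V(y,x)\,\frac{w(\zeta_x)}g .$$
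The killed walk dies almost surely, so
\begin{equation}\label{balance}
1=pU+\sum_xk_x .
\end{equation}

\emph{Step 1: the explored region is rarely revisited.} Let $\bar\cD=\bigcup_{x\in\cD}\bar x$. We show that $\me\,G(y,\bar\cD)=o(n)$.

For $d=1$, the set $\bar\cD$ lies behind the point $\max_{t\le ns}Y_t+2$, if $v>0$, and the claim follows from Proposition~\ref{walk}. For $d\ge2$, Lemma~\ref{range} gives $\me|\bar\cD|\le Cn/g$. Let $H$ be the number of blocks meeting $\bar\cD$. By Lemma~\ref{blocks}, $H/m$ is tight. By Lemma~\ref{krylov} and concavity,
$$\frac{G(y,\bar\cD)}n\le C\Big(\frac Hm\Big)^{1-\theta}\Big(\frac{|\bar\cD|}{m\ell^d}\Big)^\theta .$$
This tends to zero in probability, because $n/(gm\ell^d)=\ell^{2-d}/g\to0$. The left side is at most one, so its mean also tends to zero.

\emph{Step 2: averaging over a single trap.} We show that
\begin{equation}\label{cavity}
\me\Big[\sum_{x\notin\cD}k_x-\Psi U\,\Big|\,\cG\Big]\longrightarrow0\qquad\mbox{in }L^1 .
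\end{equation}
Fix a small $\eps>0$. Let $h_x=h^V_{\bar x}(y)$. For given $y$ it does not depend on $\zeta_x$, and $h_x\le h^{1/n}_{\bar x}(y)$. Let $V'$ agree with $V$ except that $V'(x)=p/n$. By \eqref{pot},
$$k_x=h^V_{\{x\}}(y)\,\frac{w(\zeta_x)}{w(\zeta_x)+g\cp^{V'}_x(\{x\})} .$$
By \eqref{green} we always have $k_x\le Ch_x\min\{1,|\zeta_x|\}$. If $\mathcal A_N$ holds at $x$ and $\tau_x\ge\sqrt b$, then Lemma~\ref{capacity} and \eqref{sweep} give
$$k_x=(1+O(\eps))\,h_x\,\frac{w(\zeta_x)}{w(\zeta_x)+\Theta(x)} .$$

For $x\notin\cD$ we now integrate over $\zeta_x$ alone. By regular variation,
$$\frac ng\,E\Big[\frac{w(\zeta_0)}{w(\zeta_0)+\vartheta}\Big]\longrightarrow\varphi(\vartheta),$$
and by monotonicity this is uniform for $\vartheta$ bounded away from zero. By \eqref{karamata}, the depths below $\sqrt b$ contribute $o(1)$. By Lemma~\ref{moment}, $Q^*(\mathcal A_N^c)\to0$. Lemma~\ref{range} therefore allows us to replace $\sum_{x\notin\cD}k_x$ in \eqref{cavity} by
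\begin{equation}\label{replaced}
\frac gn\sum_{x\notin\cD}h_x\,\varphi(\Theta(x)),
\end{equation}
with an error of $O(\eps)+o(1)$ in $L^1$.

Call $x$ \emph{regular} if $\mathcal A_N$ holds at $x$, $w(\zeta_x)\le\eps$ and $D(x)\le k$. By Lemma~\ref{range} and \eqref{expD}, we can fix $k$ so large that the other sites contribute at most $\eps+o(1)$ to the mean of \eqref{replaced}. We also require $E[\Theta\varphi(\Theta);D>k]\le\eps$. Put
$$\beta(x,z)=g\,e^V_{\bar x}(z)\,\varphi(\Theta(x))\,\1\{x\mbox{ regular}\}.$$
This is nonnegative, shift-covariant, and zero unless $z\in\bar x$. By \eqref{pot} and Lemma~\ref{capacity},
\begin{equation}\label{betasum}
\sum_z\beta(x,z)=(1+O(\eps))\,\Theta(x)\varphi(\Theta(x))\,\1\{x\mbox{ regular}\}.
\end{equation}
In particular, $\beta$ is bounded uniformly in $N$. By the first identity in \eqref{pot}, the regular sites contribute
$$\frac1n\sum_zG^V(y,z)\sum_{x\notin\cD}\beta(x,z)$$
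to \eqref{replaced}. By Step~1 we may drop the restriction $x\notin\cD$.

If $F_N$ is uniformly bounded and negligible, then $\frac1nG^VF_N(y)\to0$ in $L^1$. Indeed, this quantity is a conditional expectation of
$$\int_0^\infty e^{-pt-\lambda\cdot(A^N_{s+t}-A^N_s)}F_N(Y_{n(s+t)})\,dt,$$
and we can integrate by parts against the decreasing weight.

The difference $\sum_x\beta(x,z)-\sum_x\beta(z,x)$ is the divergence of a bounded field, so it is negligible by Lemma~\ref{lln}\,(a). By Lemmas~\ref{moment} and~\ref{lln}\,(b), the function $\Theta\varphi(\Theta)\1\{0\mbox{ regular}\}$ differs negligibly from the constant $E[\Theta\varphi(\Theta);D\le k]$. With \eqref{betasum}, we conclude that \eqref{replaced} equals $\Psi U$ up to $O(\eps)+o(1)$ in $L^1$. This proves \eqref{cavity}.

\emph{Step 3: the increments of the clock.} Put $\mathsf d_N=1-(p+\Psi)\me[U\mid\cG]$, and note that
$$\me[U\mid\cG]=\int_0^\infty e^{-pt}\,\me\big[e^{-\lambda\cdot(A^N_{s+t}-A^N_s)}\,\big|\,\cG\big]\,dt .$$
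In the trivial case, \eqref{balance} and \eqref{cavity} give $\mathsf d_N\to0$ for all $p\ge1$. By the continuity theorem for Laplace transforms and monotonicity in $t$, we get $\me e^{-\lambda\cdot A^N_t}\to e^{-t\Psi}$ for all $t$. In particular, $A^N_t$ is tight.

In general, \eqref{balance} and \eqref{cavity} show that the negative part of $\mathsf d_N$ tends to zero in $L^1$, since $k_x\ge0$. On the other hand, the trivial case gives
$$\me\big[e^{-\lambda\cdot A^N_s}\mathsf d_N\big]=\me e^{-\lambda\cdot A^N_s}-(p+\Psi)\int_0^\infty e^{-pt}\,\me e^{-\lambda\cdot A^N_{s+t}}\,dt\longrightarrow0 .$$
Hence $\mathsf d_N\to0$ in probability. Inverting the Laplace transform along almost surely convergent subsequences, we obtain
\begin{equation}\label{incr}
\me\big[e^{-\lambda\cdot(A^N_{s+t}-A^N_s)}\,\big|\,\cG\big]\longrightarrow e^{-t\Psi}\qquad\mbox{in probability.}
\end{equation}

\emph{Step 4: independence.} Let $(Z,S,Z',S')$ be a subsequential joint limit for the two walks. Consider the filtration generated by $(Z,S)$, with the whole of $(Z',S')$ added at time zero. By Proposition~\ref{walk} and \eqref{incr}, each of $Z$ and $S$ is a L\'evy process in this filtration and has the required law. The exponential martingales of $Z$ are continuous, and those of $S$ have finite variation. Their products are therefore martingales. It follows that $Z$, $S$ and $(Z',S')$ are independent.

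This proves the convergence. For $d\ge2$ it also shows that the variance of the $\qE_0$-expectation of a bounded continuous functional tends to zero.
\end{proof}

We have $X^{(N)}/(m\ell)=Y^N\circ(\bar A^N)^{-1}$. As $\bar S$ is strictly increasing and unbounded, the inverse clocks converge in the locally uniform topology. As $Z$ is continuous, the composition converges to $Z\circ\bar S^{-1}$. Since $\bar S^{-1}$ has the law of $\kappa^{-1}\Sub^{-1}$, this proves (a) and~(b).

\section{Proof of Theorem~\ref{scaling}\,(c)}\label{ch.c}

Here only finitely many deep traps are within reach, and we need the local times of $Y$ at these traps. We have $g=\ell=L$ and $n=\ell^2$.

The point processes $\sum_x\delta_{(x/\ell,\zeta_x)}$ converge to a Poisson process $\Pi$ with intensity $dx\,\nu(dz)$. By Proposition~\ref{walk} they converge jointly with $Y^N$, and $\Pi$ is independent of $Z$. Put
$$\rho_j(dx)=\int_{I_j}|z|\,\Pi(dx,dz),\qquad S^j_t=\sigma^{-2}\int\mathsf l(\sigma^2t,x)\,\rho_j(dx).$$
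Then $\sum_j\rho_j$ has the law of $\rho$.

\begin{lemma}\label{clock1}
In case (c), $(Y^N,A^N)\Longrightarrow(Z,S)$.
\end{lemma}

\begin{proof}
Let $l_t(x)$ be the time spent by $Y$ at $x$ up to time $nt$, divided by $\ell$. Then $A^{N,j}_t=\sum_x|\zeta_x|\1_{I_j}(\zeta_x)\,l_t(x)$. By \eqref{green}, $\qE_0l_t(x)\le Ce^th^{1/n}_{\bar x}(0)$, and this bound does not depend on $\tau_x$. By Lemma~\ref{range} and \eqref{karamata}, the sites with $|\zeta_x|\le\eta'$ contribute at most $Ce^t(\eta')^{1-\alpha}+o(1)$ in mean. Sites outside $\Lambda_{K\ell}$ are unlikely to be visited if $K$ is large. The number of remaining sites, and their marks, are tight.

Let $x<y$ be in $\Lambda_{2K\ell}$ with $y-x\le\delta\ell$. Let $f$ vanish to the left of $x$, be constant to the right of $y$, and have increments $\mathsf r_z=2e^{-v(2z+1)}/c_{z,z+1}$ in between. Then
$$\cL f=\1_{\{x\}}/\gamma(x)-\1_{\{y\}}/\gamma(y)\qquad\mbox{and}\qquad0\le f\le C\delta\ell .$$
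The martingale $f(Y_\cdot)-\int_0^\cdot\cL f(Y_s)\,ds$ has variance at most $C\ell\sum_{z=x}^y\qE_0l_t(z)\le C\delta\ell^2$ at time $nt$. Hence $\qE_0|l_t(x)-l_t(y)|\le C\sqrt\delta$ in every environment, with $C$ depending on $K$ and $t$.

At each of the remaining sites we may therefore replace $l_t(x)$ by
$$\frac1\delta\int_0^t\1\{x/\ell\le Y^N_s\le x/\ell+\delta\}\,ds .$$
The resulting sums are almost surely continuous functionals of the limit $(Z,\Pi)$. The occupation density $\sigma^{-2}\mathsf l(\sigma^2t,x)$ of $Z$ is continuous in $x$. Letting $\delta\to0$, $\eta'\to0$ and $K\to\infty$ gives joint convergence at finitely many times, which suffices by monotonicity.
\end{proof}

The process $\bar S$ is continuous, strictly increasing and unbounded. As before, $X^{(N)}/L\Longrightarrow Z\circ\bar S^{-1}$, and this process is $(\Fin^\mu_{\sigma^2t})$.

\section{Proof of Theorem~\ref{almostsure}}\label{ch.as}

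Now $Y$ is independent of the environment. We discretise the parameters and show that quenched expectations are concentrated, so strongly that a union bound over all drifts is possible.

Consider triples $(n,N,v)$ such that $n$ and $N$ are powers of two, $v\in(\sqrt n\log n)^{-1}\Z^d$ and $|v|\le\frac14$. Put $g=g(\min\{\sqrt n,1/|v|\})$ and $b=N/g$, and keep only those triples with $\frac13\le n\bar F(b)/g\le3$. For large $n$ and given $v$, the number of possible $N$ is bounded. For fixed $\lambda_i\ge0$ and $t_i\le T$, and a fixed continuous $F$ with values in $[0,1]$, let
$$f=\qE_0\Big[F\Big(\frac{Y_{nt_1}}{\sqrt n+|v|n},\dots,\frac{Y_{nt_k}}{\sqrt n+|v|n}\Big)\exp\Big\{-\sum_i\frac{\lambda_i}N\int_0^{nt_i}\tau_{Y_s}\,ds\Big\}\Big].$$

\begin{lemma}\label{conc}
Almost surely, $\max_{N,v}|f-Ef|\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $r=n^{1/d}/\log^2n$, and let $\tilde f$ be $f$ with the depths in $\Lambda_r$ set to zero. Let $b_n$ be the least value of $b$ occurring for this $n$. By \eqref{green},
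$$|f-\tilde f|\le C\min\Big\{1,\sum_{x\in\Lambda_r}\tau_x/b_n\Big\}.$$
The right side has mean at most $Cr^d(\log n)/n\le C(\log n)^{-3}$, which is summable over powers of two. It therefore suffices to consider $\tilde f$.

Put $h_x=G(0,x)/g$ and $h^*=\max_{x\notin\Lambda_r}h_x$, so that $\sum_xh_x=n/g$. The test function in Lemma~\ref{range} shows that $G(0,0)\ge g/C$. So $x$ is visited by time $nT$ with probability at most $Ch_x$, and the mean time spent there is at most $Cgh_x$. Setting $\tau_x$ to zero therefore changes $\tilde f$ by at most $Ch_x\min\{1,\tau_x/b\}$.

Reveal the depths one at a time. The martingale differences of $\tilde f$ are bounded by $Ch^*$. By \eqref{karamata} their conditional variances sum to at most $Ch^*$. Bernstein's inequality for martingales gives, for $\eps\le1$,
\begin{equation}\label{bernstein}
P\{|\tilde f-E\tilde f|>\eps\}\le2\exp\{-\eps^2/Ch^*\}.
\end{equation}

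It remains to bound $h^*$. Let $\bar v=\qE_0Y_1$, so that $|\bar v|\asymp|v|$, and let $x\notin\Lambda_r$. We have $\qP_0\{Y_t=x\}\le Ct^{-d/2}$, and $Y_t$ has variance at most $Ct$. If $d\ge3$, we use Chebyshev's inequality for $t\le\sqrt r$ and the first bound for $t>\sqrt r$. This gives $G(0,x)\le Cr^{-1/4}$.

If $d=2$, splitting the path at time $t/2$ and using both bounds gives
$$\qP_0\{Y_t=x\}\le\frac C{t+(|x|-t|\bar v|)^2}.$$
If $|v|r\ge\log^4n$, integration yields $G(0,x)\le C(|v|r)^{-1/2}$. So in this case, and for $d\ge3$, we have $h^*\le C(\log n)^{-2}$. There are at most $Cn^d$ triples for each $n$, and the bounds \eqref{bernstein} are summable.

If $d=2$ and $|v|r<\log^4n$, there are at most $C\log^{14}n$ triples, and $g\ge(\log n)/C$. The times $t\le r^2/(C\log^4n)$ contribute $O(1)$ to $G(0,x)$, and later times contribute $O(\log\log n)$. Hence $h^*\le C\log\log n/\log n$. The bounds \eqref{bernstein} are again summable over powers of two, and the Borel-Cantelli lemma completes the proof.
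\end{proof}

Fix an environment in which Lemma~\ref{conc} holds for all rational $\lambda_i,t_i$ and a countable convergence-determining family of functions $F$. Take any sequence as in Theorem~\ref{scaling}\,(a) or~(b). Round $n$ and $N$ down to powers of two, and round $v$ to the nearest grid point. For large $N$ this gives one of our triples.

Rounding the drift changes the law of $Y$ on $[0,nT]$ by relative entropy $O(\log^{-2}n)$, hence by $o(1)$ in total variation. Along a subsequence, rounding changes the scales of time, space and clock by factors which converge to positive constants. By Lemma~\ref{conc} and Proposition~\ref{clock}, the finite-dimensional distributions of the rescaled walk and clock have the same limit under $\qP_0$ as under $\prob$. The walk is tight, since its law does not depend on the environment, and the clock is monotone. So $(Y^N,\bar A^N)$ converges to $(Z,\bar S)$ under $\qP_0$, and we conclude as in Section~\ref{ch.ab}.

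\section{Proof of Theorem~\ref{ageing}}\label{ch.age}

The signs turn the two-point function into a correlation:
\begin{equation}\label{signs}
\qP_0\big\{X^{(N)}_u=X^{(N)}_{u'}\big\}\quad\mbox{is the average over the signs of}\quad\qE_0\big[\mathsf s_{X^{(N)}_u}\mathsf s_{X^{(N)}_{u'}}\big].
\end{equation}
The convergence of the four clocks determines this correlation after integration over $u$ and $u'$. We then remove the integration, by showing that the particle is usually found at the same site at two nearby times.

Let $\iota^N_u$ be the index $j$ such that $\zeta_{X^{(N)}_u}\in I_j$. In cases (a) and (b), almost every $u$ lies in a jump interval of $\bar S$, and $\iota_u$ denotes the component which makes this jump. In case (c), $\iota_u$ is the class of the atom of $\rho$ at which the limit process sits at time $u$.

\begin{lemma}\label{classes}
$\iota^N\Longrightarrow\iota$ in the topology of local convergence in Lebesgue measure. If $d\ge2$, this is quenched in probability.
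\end{lemma}

\begin{proof}
By Proposition~\ref{clock}, Lemma~\ref{clock1} and Skorokhod's representation, it suffices to deduce the convergence pathwise from $A^N\to S$. The functions $O^{N,j}(t)=\int_0^t\1\{\iota^N_u=j\}\,du$ are nondecreasing and Lipschitz, they sum to $t$, and $O^{N,j}(\bar A^N_r)=A^{N,j}_r$. Every subsequential limit therefore satisfies
$$O^j(\bar S_r)=S^j_r\qquad\mbox{and}\qquad O^j(\bar S_{r-})=S^j_{r-}.$$
In case (c), $\bar S$ is continuous. In the other cases its closed range is a null set, and no two components jump together. Either way, $O^j(t)=\int_0^t\1\{\iota_u=j\}\,du$. So the indicators $\1\{\iota^N_\cdot=j\}$ converge weakly to an indicator, and hence in $L^1_{\rm loc}$.
\end{proof}

Let $R(s,t)$ be the limit claimed in Theorem~\ref{ageing}. In cases (a) and (b) it is the probability that $s$ and $t$ lie in the same jump interval of $\bar S$, by the arcsine law for stable subordinators.

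In case (c), given $\rho$, the limit is a conservative diffusion whose speed measure is purely atomic and has full support. With respect to this measure it has a positive transition density, continuous for positive times \cite[Section 4.11]{IM}. By Scheff\'e's lemma its law at time $u>0$ is continuous in $u$ in total variation. Hence $R$ is continuous and takes values in $(0,1)$.

The signs of the jumps, or of the atoms, are independent and fair. By \eqref{signs} and Lemma~\ref{classes}, for small $\delta>0$,
\begin{equation}\label{integrated}
\int_{s-\delta}^s\int_{t-\delta}^t\prob\big\{X^{(N)}_u=X^{(N)}_{u'}\big\}\,du'\,du\longrightarrow\int_{s-\delta}^s\int_{t-\delta}^tR(u,u')\,du'\,du .
\end{equation}
If $d\ge2$, the same holds for $\qP_0$, in $L^1(P)$.

\begin{lemma}\label{stable}
For every $t>0$,
$$\lim_{\delta\to0}\limsup_{N\to\infty}\frac1\delta\int_{t-\delta}^t\prob\big\{X^{(N)}_u\ne X^{(N)}_t\big\}\,du=0 .$$
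\end{lemma}

\begin{proof}
Fix $\eps>0$. By Lemma~\ref{classes}, $\frac1\delta\int_{t-\delta}^t\prob\{\tau_{X^{(N)}_u}\le\eta b\}\,du$ converges as $N\to\infty$. As $\delta\to0$, the limit tends to the probability that the jump straddling $t$, or the atom occupied at time $t$, has a mark of modulus at most $\eta$. We fix $\eta$ so that this is less than $\eps$. We also fix $T$ with $\limsup\prob\{\bar A^N_T\le t\}<\eps$.

Let $W=\tau/(\delta N)$, let $W'$ be $W$ with its value at the origin replaced by zero, and put
$$\Xi=\delta g\cp^{W'}(\bar0).$$
This does not depend on $\tau_0$. Let $\mathsf e$ be an independent exponential time with mean $\delta N$. By \eqref{pot},
$$\qP_0\{X_{\mathsf e}=0\}=W(0)\,G^W(0,0)=\frac{W(0)}{W(0)+\cp^{W'}(\{0\})}.$$
By reversibility, $\qP_0\{X_u=0\}$ is nonincreasing in $u$. Consequently,
\begin{equation}\label{stay}
\qP_x\{X_u\ne x\}\le e\,\Xi(x)/\eta\qquad\mbox{if }u\le\delta N\mbox{ and }\tau_x>\eta b .
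\end{equation}

We claim that $\lim_{\delta\to0}\limsup_NQ^*\{\Xi>\eps\eta\}=0$. If $d\ge2$, Lemma~\ref{capacity} gives $\Xi\le2\delta\Theta$ on $\mathcal A_N$, and the claim follows from Lemma~\ref{moment} and \eqref{expD}. If $d=1$, apply \eqref{upper} with $r=\sqrt\delta\,\ell$. By the law of large numbers, $\cp_r\le C/r$ with probability tending to one, and then
$$\Xi\le C\sqrt\delta+C\sum_{0<|x|\le r}\tau_x/b .$$
By \eqref{karamata}, the minimum of this sum and $1$ has mean at most $C\sqrt\delta$. The claim again follows from Lemma~\ref{moment}.

Neither $\Xi(x)$ nor $h^{1/n}_{\bar x}(0)$ depends on $\tau_x$. By Lemma~\ref{range}, the probability that $Y$ visits, by time $nT$, a site with $\tau_x>\eta b$ and $\Xi(x)>\eps\eta$ is at most
$$Ce^T\,\frac ng\,\bar F(\eta b)\,Q^*\{\Xi>\eps\eta\}^{1/2}.$$
This tends to zero as $N\to\infty$ and then $\delta\to0$. By the Markov property at time $Nu$ and \eqref{stay}, the upper limit in the lemma is at most $(2+e)\eps$.
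\end{proof}

Finally,
$$\big|\qP_0\{X^{(N)}_s=X^{(N)}_t\}-\qP_0\{X^{(N)}_u=X^{(N)}_{u'}\}\big|\le\qP_0\{X^{(N)}_u\ne X^{(N)}_s\}+\qP_0\{X^{(N)}_{u'}\ne X^{(N)}_t\}.$$
Average over $u\in[s-\delta,s]$ and $u'\in[t-\delta,t]$. Theorem~\ref{ageing} now follows from \eqref{integrated}, Lemma~\ref{stable} and the continuity of $R$.

\end{document}
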